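\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{prob}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\W}{\mathcal{W}(w_0)}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The crossing formula via height functions]{String data in type $A$: the crossing formula via height functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
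We give a short direct proof of the formula of Genz, Koshevoy and Schumann for the crystal operators on string polytopes and string cones of type $A$, for all reduced words. We replace Reineke crossings by height functions on the chambers of the wiring diagram. A braid move then changes a single value, and the formula reduces to one local computation. Lusztig's parametrization is not used.
\end{abstract}

\maketitle

\section*{Introduction}

Let $B(\lambda)$ be the crystal of an irreducible representation of $\mathfrak{g}=\mathfrak{sl}_n(\mathbb{C})$. Each reduced word $\ii=(i_1,\dots,i_N)$ of the longest Weyl group element provides coordinates on $B(\lambda)$. One raises an element as often as possible with $e_{i_1}$, then with $e_{i_2}$, and so on, and records the numbers of steps. The resulting vectors, called string data, are the integer points of the string polytope of Littelmann and Berenstein--Zelevinsky \cite{Lit,BZ93,BZ01}.

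In these coordinates $f_{i_1}$ increases the first entry by one. The other operators are a priori given only by long compositions of piecewise linear maps.

\begin{prob}
Describe every crystal operator $f_a$ explicitly on string data.
\end{prob}

Genz, Koshevoy and Schumann \cite{GKS19} solved this problem using certain paths $\gamma$ in the wiring diagram of $\ii$, the $a$-crossings. These paths are partially ordered, and each carries two vectors $r(\gamma),s(\gamma)\in\Z^N$. In abbreviated form their theorem is the following.

\begin{mainthm}
Let $x$ be a string datum with $f_ax\neq0$. Among the $a$-crossings maximizing $\langle x,r(\gamma)\rangle$ there is a least one $\gamma^x$, and
\[ f_ax=x+s(\gamma^x). \]
\end{mainthm}

The proof in \cite{GKS19}, the only one known to us, is indirect. It passes to Lusztig data by a bijection from \cite{MG,CMM}. There it applies the main theorem of \cite{GKS16}, a crossing formula which extends work of Reineke \cite{R}. It returns to string data by means of an identity between $r$ and $s$ from \cite{G18} and a further case analysis. Our proof uses none of these results. From the theory of string data it needs only the two classical facts in Proposition \ref{facts}.

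We encode a crossing by a function $H$ on the chambers of the wiring diagram. The value of $H$ on a chamber is the number of wires with label at most $a$ below it, reduced by one if the crossing encloses the chamber. The functions which arise are characterized by local inequalities, and these inequalities depend neither on $a$ nor on the labels of the wires. A braid move replaces one triangular chamber by another. Once the other values of $H$ are fixed, the value on each triangle ranges over an explicit interval. Comparing the endpoints of the two intervals shows that the formula is compatible with the move. This reduces the theorem to the evident case $i_1=a$. The same computation handles $\varepsilon_a$, $f_a$ and $e_a$, on the polytopes and on the cone.

Several of the ingredients have a history. Crossings are the rigorous paths of Gleizer and Postnikov \cite{GP}, and the strategy of checking a formula one braid move at a time is used in \cite{GP,GKS16}. Functions on chambers go back to \cite{BFZ}, and the regions enclosed by rigorous paths appear in \cite{GKS16,BF}. Our height functions are a way of recording $\ii$-trails in $\bigwedge^a\mathbb{C}^n$. Formulas given by extrema over $\ii$-trails are due to Berenstein and Zelevinsky \cite{BZ01}; see \cite{KKN} for the minuscule case. That height functions form a lattice under pointwise maximum and minimum is a standard device, see \cite{P}. Crystal operators compatible with cluster mutation are constructed, by different methods, in \cite{F}. Our contribution is the observation that height functions make the braid move a single computation which also yields the operators.

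Sections \ref{sec:crystals} and \ref{sec:string} fix notation and recall string data. Crossings are defined in Section \ref{sec:wiring}, and the full theorem is stated in Section \ref{sec:main}. In Section \ref{sec:height} we translate crossings into height functions. Section \ref{sec:proof} contains the proof.

\section{Crystals and reduced words}\label{sec:crystals}

\subsection{Crystals}
We write $[m]=\{1,\dots,m\}$. Let $\alpha_a$ and $h_a$, $a\in[n-1]$, be the simple roots and coroots of $\mathfrak g$, and let $\lambda$ be a dominant integral weight. Throughout, $\B$ is one of Kashiwara's crystals $B(\lambda)$ or $B(\infty)$ \cite{K91}. It comes with a weight function $\wt$, operators $e_a,f_a\colon\B\to\B\sqcup\{0\}$, and the functions
\[ \varepsilon_a(b)=\max\{m\ge0\mid e_a^mb\neq0\},\qquad \varphi_a(b)=\varepsilon_a(b)+\wt(b)(h_a). \]
For $b,b'\in\B$ we have $f_ab=b'$ if and only if $e_ab'=b$, and then $\wt(b')=\wt(b)-\alpha_a$. In $B(\lambda)$ we have $f_ab\ne0$ exactly when $\varphi_a(b)>0$. In $B(\infty)$ we always have $f_ab\neq0$.

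\subsection{Reduced words}
Let $\W$ be the set of reduced words of the longest element $w_0\in\mathfrak S_n$. They have length $N=\binom n2$. A \emph{$2$-move} exchanges adjacent letters $i,j$ with $|i-j|>1$. A \emph{$3$-move} replaces consecutive letters $(i,j,i)$ with $|i-j|=1$ by $(j,i,j)$. Any two words in $\W$ are connected by such moves \cite[Theorem 3.3.1]{BB}, and every $a\in[n-1]$ is the first letter of some word in $\W$.

\section{String parametrizations}\label{sec:string}

The \emph{string datum} $\str_\ii(b)=(x_1,\dots,x_N)$ of $b\in\B$ with respect to $\ii\in\W$ is defined recursively by
\[ x_k=\varepsilon_{i_k}\bigl(e_{i_{k-1}}^{x_{k-1}}\cdots e_{i_1}^{x_1}b\bigr). \]

Suppose that $\jj$ arises from $\ii$ by one move. We define a map $\Psi^\ii_\jj\colon\Z^N\to\Z^N$ which changes only the coordinates at the positions of the move. For a $2$-move it exchanges the two coordinates. For a $3$-move it acts on the three coordinates by
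\begin{equation}\label{psi}
(u,v,w)\mapsto\bigl(\max(w,v-u),\ u+w,\ \min(u,v-w)\bigr).
\end{equation}
Both substitutions are involutions, so $\Psi^\ii_\jj$ is a bijection with inverse $\Psi^\jj_\ii$.

\begin{prop}[{\cite[Section 1 and Proposition 2.3]{Lit}, see also \cite[Theorem 2.7]{BZ93}}]\label{facts}
Let $b\in\B$ and $x=\str_\ii(b)$.
\begin{enumerate}
\item The element $e_{i_N}^{x_N}\cdots e_{i_1}^{x_1}b$ is the highest weight element of $\B$.
\item If $\jj$ arises from $\ii$ by one move, then $\str_\jj(b)=\Psi^\ii_\jj(x)$.
\end{enumerate}
\end{prop}

By (1) the map $\str_\ii$ is injective, and we use it to transport the crystal structure of $\B$ to its image. In the notation of \cite{GKS19}, the image of $B(\lambda)$ is the crystal $\mathcal S_\ii^*(\lambda)$ of integer points of the string polytope. The image of $B(\infty)$ is the set $\mathcal S_\ii$ of integer points of the string cone. The maps transported to $\mathcal S_\ii$ form its \emph{$*$-crystal structure} and are denoted by $\varepsilon_a^*,f_a^*,e_a^*$.

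\section{Wiring diagrams and Reineke crossings}\label{sec:wiring}

The \emph{wiring diagram} $\D_\ii$ consists of $n$ wires running from the left side of a rectangle to its right side. They are labelled $1,\dots,n$ from bottom to top on the left side. The $k$-th intersection from the left, called the \emph{vertex} $k$, exchanges the wires in positions $i_k$ and $i_k+1$. Any two wires $p<q$ meet exactly once, and there $p$ passes from the lower left to the upper right.

The vertices cut the wires into \emph{edges}, and the wires cut the rectangle into \emph{chambers}. An edge or chamber is \emph{outer} if it touches the boundary of the rectangle. We write $L_k,R_k,U_k,D_k$ for the chambers to the left of, to the right of, above and below the vertex $k$.

From now on we fix $a\in[n-1]$. Let $O_a$ be the chamber touching the left side between the wires $a$ and $a+1$. We orient the wires $p\le a$ to the right and the wires $p>a$ to the left, and call the resulting graph $\D_\ii(a)$.

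\begin{lem}\label{acyclic}
The graph $\D_\ii(a)$ has no oriented cycle.
\end{lem}

\begin{proof}
Otherwise it has a simple one. At its leftmost vertex this cycle arrives on a wire $q>a$ and leaves on a wire $p\le a$. To the right of that vertex $p$ lies above $q$, so the cycle runs clockwise. At its rightmost vertex it arrives on a wire $p\le a$ and leaves on a wire $q>a$. To the left of that vertex $p$ lies below $q$, so the cycle runs counterclockwise. This is a contradiction.
\end{proof}

An \emph{$a$-path} is an oriented path in $\D_\ii(a)$ whose first and last edges are the leftmost edges of the wires $a$ and $a+1$, respectively. By Lemma \ref{acyclic} an $a$-path $\gamma$ is a simple curve, so it cuts a region off the rectangle. This region contains $O_a$ and no other outer chamber, and it lies on the left-hand side of $\gamma$. We set $\chi_\gamma(C)=1$ for chambers $C$ in the region and $\chi_\gamma(C)=0$ for all others.

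\begin{defi}[{\cite[Section 4]{GKS19}}]\label{crossing}
An $a$-path is an \emph{$a$-crossing}, or \emph{Reineke crossing}, if it satisfies the following condition. Whenever it goes straight along a wire $p$ through the intersection with a wire $q$, we have $p>q$ if $q\le a$, and $p<q$ if $q>a$. The set $\Gamma_a$ of $a$-crossings is ordered by inclusion of regions:
\[ \gamma\preceq\gamma'\quad\Longleftrightarrow\quad\chi_\gamma\le\chi_{\gamma'}. \]
The vectors $r(\gamma),s(\gamma)\in\Z^N$ vanish at the vertices not on $\gamma$. If $\gamma$ arrives at the vertex $k$ on the wire $p$, and $q$ is the other wire through $k$, then
\begin{align*}
r(\gamma)_k&=\begin{cases}\sgn(q-p)&\text{if $\gamma$ leaves on $q$,}\\0&\text{if $\gamma$ leaves on $p$,}\end{cases}\\
s(\gamma)_k&=\begin{cases}1&\text{if exactly one of $p,q$ is at most $a$,}\\-1&\text{if this is not so and $\gamma$ leaves on $p$,}\\0&\text{otherwise.}\end{cases}
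\end{align*}
\end{defi}

Going straight along the wire $a$ or $a+1$ is always allowed. Hence the two outer edges, which are left implicit in \cite{GKS19}, impose no extra condition. Also $\Gamma_a\ne\emptyset$, since one may follow the wire $a$ until it meets the wire $a+1$ and return along the latter.

\begin{ex}\label{sl3}
For $\ii=(1,2,1)$ and $a=2$ there are two crossings $\gamma\prec\gamma'$, with
\[ r(\gamma)=(-1,1,0),\quad s(\gamma)=(0,1,0),\quad r(\gamma')=(0,0,1),\quad s(\gamma')=(-1,1,1). \]
\end{ex}

\section{Dual Crossing Formula for string parametrizations}\label{sec:main}

Let $\langle\cdot,\cdot\rangle$ be the standard scalar product on $\Z^N$.

\begin{thm}[{\cite[Theorems 5.1 and 5.2]{GKS19}}]\label{main}
Let $\ii\in\W$ and $a\in[n-1]$. For every $x\in\Z^N$ the set of $\gamma\in\Gamma_a$ maximizing $\langle x,r(\gamma)\rangle$ has a least element $\gamma^x$ and a greatest element $\gamma_x$. For $x\in\mathcal S^*_\ii(\lambda)$ we have
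\begin{align*}
\varepsilon_a(x)&=\max\{\langle x,r(\gamma)\rangle\mid\gamma\in\Gamma_a\},\qquad
\wt(x)=\lambda-\sum_{k\in[N]}x_k\alpha_{i_k},\\
f_a(x)&=\begin{cases}x+s(\gamma^x)&\text{if }\varphi_a(x)>0,\\0&\text{otherwise,}\end{cases}\\
e_a(x)&=\begin{cases}x-s(\gamma_x)&\text{if }\varepsilon_a(x)>0,\\0&\text{otherwise.}\end{cases}
\end{align*}
For $x\in\mathcal S_\ii$ the same formulas give $\varepsilon_a^*$, $f_a^*$ and $e_a^*$, except that $f_a^*(x)=x+s(\gamma^x)$ holds without any condition.
\end{thm}

\begin{rem}
The January 2019 version of \cite{GKS19} prints $x+s(\gamma_x)$ in the formula for $e_a$. The sign must be negative, as one sees already for $n=2$.

That version also words $\gamma\preceq\gamma'$ by asking the vertices of $\gamma$ to lie in the region of $\gamma'$. We ask this of the whole path, which is needed for antisymmetry. Indeed, for $a=4$ and $\ii=(3,2,1,2,3,2,4,3,2,1)$ there are two crossings which differ only at the triangle formed by the wires $1,2,3$, and each has all its vertices in the closed region of the other. Since $\gamma^x$ and $\gamma_x$ are least and greatest, any partial order refining $\preceq$ selects the same two crossings.
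\end{rem}

\section{Height functions}\label{sec:height}

For a chamber $C$ let $h(C)$ be the number of wires $p\le a$ which run below $C$.

\begin{defi}
A \emph{height function} on $\D_\ii$ is an integer-valued function $H$ on the chambers such that
\begin{itemize}
\item[(H1)] $H(C')-H(C)\in\{0,1\}$ whenever an edge has $C'$ directly above it and $C$ directly below it;
\item[(H2)] $H(L_k)\ge H(R_k)$ for every vertex $k$;
\item[(H3)] $H(O_a)=h(O_a)-1$, and $H=h$ on all other outer chambers.
\end{itemize}
\end{defi}

\begin{lem}\label{dictionary}
The map $\gamma\mapsto H=h-\chi_\gamma$ is an order-reversing bijection from $\Gamma_a$ to the set of height functions, ordered pointwise. Moreover,
\begin{align}
r(\gamma)_k&=H(U_k)+H(D_k)-H(L_k)-H(R_k),\label{r}\\
s(\gamma)_k&=\chi_\gamma(L_k)-\chi_\gamma(R_k).\label{s}
\end{align}
\end{lem}

\begin{proof}
Let $H$ be any integer-valued function on the chambers and put $\chi=h-H$. The \emph{jump} of an oriented edge is the value of $\chi$ on its left-hand side minus the value on its right-hand side. Crossing a wire $p$ upwards increases $h$ by $1$ if $p\le a$ and by $0$ if $p>a$. So (H1) says precisely that all jumps lie in $\{0,1\}$.

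Assume (H1) and (H3). Walking once around a vertex shows that equally many edges of jump $1$ enter and leave it. By (H3), the outer edges of jump $1$ are the leftmost edges of the wires $a$ and $a+1$. As there are no oriented cycles, the edges of jump $1$ form a single $a$-path $\gamma$. Then $\chi$ and $\chi_\gamma$ have the same jumps and agree on the outer chambers, so $\chi=\chi_\gamma$. Conversely, $h-\chi_\gamma$ satisfies (H1) and (H3) for every $a$-path $\gamma$.

Now consider a vertex with wires $p<q$ and adjacent chambers $L,R,U,D$. We have $h(L)+h(R)=h(U)+h(D)$. Further, $h(L)-h(R)$ is $1$ if $p\le a<q$ and $0$ otherwise. If $\gamma$ misses the vertex, then $\chi$ is constant around it, and (H2), \eqref{r}, \eqref{s} hold there. Otherwise the following table lists the chambers with $\chi=1$, according to the wires on which $\gamma$ arrives and leaves.
\[
\begin{array}{c|cccc}
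 & p\to p & q\to q & p\to q & q\to p\\ \hline
p<q\le a & [L,U] & R,U & L,R,U & U\\
p\le a<q & L,U & L,D & L & L,U,D\\
a<p<q & R,D & [L,D] & L,R,D & D
\end{array}
\]
Condition (H2) reads $\chi(L)-\chi(R)\le h(L)-h(R)$. It fails exactly for the two bracketed entries, and these are the two passages excluded in Definition \ref{crossing}. This proves the bijection.

The right side of \eqref{r} equals $\chi(L)+\chi(R)-\chi(U)-\chi(D)$, which is $0,0,1,-1$ in the four columns. The right side of \eqref{s} is $1$ in the middle row. In the other two rows it is $-1$ for the allowed straight passage and $0$ for the two turns. These are the values of $r(\gamma)$ and $s(\gamma)$.
\end{proof}

For $x\in\Z^N$ we define the \emph{score} of a height function $H$ by
\[ \sigma_x(H)=\sum_{k\in[N]}x_k\bigl(H(U_k)+H(D_k)-H(L_k)-H(R_k)\bigr). \]
By \eqref{r} this is $\langle x,r(\gamma)\rangle$ for the corresponding crossing. We call $H$ \emph{optimal} if its score is maximal.

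\begin{lem}\label{lattice}
There is a greatest optimal height function $H^+$ and a least one $H^-$. Consequently $\gamma^x$ and $\gamma_x$ exist, and they correspond to $H^+$ and $H^-$, respectively.
\end{lem}

\begin{proof}
Conditions (H1)--(H3) are preserved by pointwise maxima and minima. Since $\sigma_x$ is linear,
\[ \sigma_x(\max(H,H'))+\sigma_x(\min(H,H'))=\sigma_x(H)+\sigma_x(H'). \]
So the finite non-empty set of optimal functions is closed under both operations.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

For $x\in\Z^N$ we set
\[ M_\ii(x)=\max_{\gamma\in\Gamma_a}\langle x,r(\gamma)\rangle,\qquad T_\ii^+(x)=x+s(\gamma^x),\qquad T_\ii^-(x)=x-s(\gamma_x). \]

\subsection{Height functions and braid moves}

\begin{prop}\label{move}
Let $\jj$ arise from $\ii$ by one move and put $\Psi=\Psi^\ii_\jj$. Then
\[ M_\jj\circ\Psi=M_\ii\qquad\text{and}\qquad T_\jj^\pm\circ\Psi=\Psi\circ T_\ii^\pm\qquad\text{on }\Z^N. \]
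\end{prop}

\begin{proof}
A $2$-move only exchanges the numbers of two vertices, and $\Psi$ exchanges the corresponding coordinates. So consider a $3$-move. Since $\Psi^\jj_\ii=\Psi^{-1}$, we may assume that it replaces $(i,i+1,i)$ by $(i+1,i,i+1)$. The two diagrams agree outside the following fragments, whose vertices we number $1,2,3$ from left to right.

\begin{center}
\begin{tikzpicture}[scale=.8]
\draw (0,0)--(1,0)--(2,1)--(2.5,1)--(3.5,2)--(6,2);
\draw (0,1)--(1,1)--(2,0)--(4,0)--(5,1)--(6,1);
\draw (0,2)--(2.5,2)--(3.5,1)--(4,1)--(5,0)--(6,0);
\node at (.5,.5){$A_1$}; \node at (5.5,.5){$A_2$}; \node at (3,.5){$C$};
\node at (1.2,1.5){$B_1$}; \node at (4.8,1.5){$B_2$};
\node at (3,-.45){$D$}; \node at (3,2.4){$U$};
\node at (3,-1.3){$\D_\ii$};
\begin{scope}[xshift=8cm]
\draw (0,0)--(2.5,0)--(3.5,1)--(4,1)--(5,2)--(6,2);
\draw (0,1)--(1,1)--(2,2)--(4,2)--(5,1)--(6,1);
\draw (0,2)--(1,2)--(2,1)--(2.5,1)--(3.5,0)--(6,0);
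\node at (1.2,.5){$A_1$}; \node at (4.8,.5){$A_2$}; \node at (3,1.5){$C'$};
\node at (.5,1.5){$B_1$}; \node at (5.5,1.5){$B_2$};
\node at (3,-.45){$D$}; \node at (3,2.4){$U$};
\node at (3,-1.3){$\D_\jj$};
\end{scope}
\end{tikzpicture}
\end{center}

\noindent Thus the quadruples $(L_k,R_k,U_k,D_k)$ for $k=1,2,3$ are
\begin{align*}
&(A_1,C,B_1,D),&&(B_1,B_2,U,C),&&(C,A_2,B_2,D)&&\text{in }\D_\ii,\\
&(B_1,C',U,A_1),&&(A_1,A_2,C',D),&&(C',B_2,U,A_2)&&\text{in }\D_\jj.
\end{align*}
All chambers except the triangles $C$ and $C'$ are \emph{common} to the two diagrams. In Steps 1 and 2 the name of a chamber also stands for the value of a height function on it.

\medskip\noindent\emph{Step 1: the values on the triangles.}
The conditions (H1)--(H3) which concern neither a side nor a vertex of the triangle are the same in both diagrams. They include
\begin{equation}\label{legs}
A_1-D,\ \ A_2-D,\ \ B_1-A_1,\ \ B_2-A_2,\ \ U-B_1,\ \ U-B_2\ \in\{0,1\}.
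\end{equation}
The remaining conditions are
\begin{align*}
&A_1\ge C\ge A_2,&&B_1\ge B_2,&&C-D,\ B_1-C,\ B_2-C\in\{0,1\}&&\text{in }\D_\ii,\\
&B_1\ge C'\ge B_2,&&A_1\ge A_2,&&U-C',\ C'-A_1,\ C'-A_2\in\{0,1\}&&\text{in }\D_\jj.
\end{align*}
Call a function $K$ on the common chambers \emph{admissible} if it satisfies the shared conditions together with $A_1\ge A_2$ and $B_1\ge B_2$. Every height function on either diagram restricts to an admissible function.

Fix an admissible $K$. By \eqref{legs} the conditions on $C-D$ and $U-C'$ are redundant. Hence the extensions of $K$ to height functions are given by $c_-\le C\le c_+$ in $\D_\ii$ and by $c'_-\le C'\le c'_+$ in $\D_\jj$, where
\begin{align*}
c_-&=\max(A_2,B_1-1),&c_+&=\min(A_1,B_2),\\
c'_-&=\max(A_1,B_2),&c'_+&=\min(A_2+1,B_1).
\end{align*}
Admissibility forces both $A_1$ and $B_2$ to lie in $\{A_2,A_2+1\}\cap\{B_1-1,B_1\}$. Therefore
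\[ c_-\le c_+\le c'_-\le c'_+\le c_-+1. \]
So both intervals are non-empty, one of them is a single point, and the other has at most two points. Moreover, as $\min(u,v)+\max(u,v)=u+v$,
\begin{equation}\label{ends}
c_++c'_-=A_1+B_2,\qquad c_-+c'_+=A_2+B_1.
\end{equation}
It follows that the possible values of $C+C'$ are exactly the two numbers in \eqref{ends}, and that they differ by at most one. In particular the integers
\[ \alpha=C+C'-A_1-B_2,\qquad\beta=C+C'-A_2-B_1 \]
always lie in $\{-1,0,1\}$.

\medskip\noindent\emph{Step 2: the scores.}
Let $x\in\Z^N$ and $y=\Psi(x)$. Put $\delta=x_2-x_1-x_3$ and $\delta_\pm=\max(\pm\delta,0)$. Then \eqref{psi} reads
\[ y_1=x_3+\delta_+,\qquad y_2=x_1+x_3,\qquad y_3=x_1-\delta_-. \]
Let $H$ and $H'$ be extensions of $K$ to $\D_\ii$ and $\D_\jj$. The vertices outside the fragments contribute the same amount to $\sigma_x(H)$ and $\sigma_y(H')$, and this amount depends only on $K$. With
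\[ z=x_1(U+D-A_1-B_2)+x_3(U+D-A_2-B_1), \]
the three vertices of the fragments contribute
\begin{align*}
&z+\delta\,(U+C-B_1-B_2)&&\text{to }\sigma_x(H),\\
&z+\delta_+(U+A_1-B_1-C')-\delta_-(U+A_2-B_2-C')&&\text{to }\sigma_y(H').
\end{align*}
Thus $C$ has coefficient $\delta$, while $C'$ has coefficient $-\delta$, and
\begin{equation}\label{diff}
\sigma_x(H)-\sigma_y(H')=\delta_+\alpha-\delta_-\beta.
\end{equation}

If $\delta>0$, the best extensions of $K$ are $(C,C')=(c_+,c'_-)$, and then $\alpha=0$ by \eqref{ends}. If $\delta<0$, they are $(c_-,c'_+)$, and then $\beta=0$. If $\delta=0$, all extensions are equally good. In each case \eqref{diff} shows that the best extensions of $K$ to the two diagrams have the same score. Hence $M_\ii(x)=M_\jj(y)$, and the optimal functions of the two diagrams have the same set of restrictions to the common chambers.

Now fix a sign $\pm$. Let $H$ and $H'$ be the functions $H^\pm$ of Lemma \ref{lattice} for $(\ii,x)$ and $(\jj,y)$. They restrict to the same $K$, namely the greatest (for $+$) or least (for $-$) element of the set of restrictions just mentioned. We claim that
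\begin{equation}\label{key}
\min(\pm\alpha,\ \delta\pm\beta)=\min(0,\delta).
\end{equation}
For $\delta\ge1$ this holds because $\alpha=0$ and $|\beta|\le1$. For $\delta\le-1$ it holds because $\beta=0$ and $|\alpha|\le1$. For $\delta=0$ we have $(C,C')=(c_\pm,c'_\pm)$. Then $C+C'$ is the larger (for $+$) or the smaller (for $-$) of the two numbers in \eqref{ends}, which gives $\min(\pm\alpha,\pm\beta)=0$.

\medskip\noindent\emph{Step 3: the operators.}
Let $s$ and $s'$ be the $s$-vectors of the crossings corresponding to $H$ and $H'$. We have to show that $\Psi(x\pm s)=y\pm s'$. Write $\chi$ for both $h-H$ and $h-H'$, which agree on the common chambers. By \eqref{s}, the vectors $s$ and $s'$ agree outside the fragments, and
\begin{align*}
(s_1,s_2,s_3)&=\bigl(\chi(A_1)-\chi(C),\ \chi(B_1)-\chi(B_2),\ \chi(C)-\chi(A_2)\bigr),\\
(s'_1,s'_2,s'_3)&=\bigl(\chi(B_1)-\chi(C'),\ \chi(A_1)-\chi(A_2),\ \chi(C')-\chi(B_2)\bigr).
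\end{align*}
Each of the three wires in the picture runs below exactly one chamber in each of the pairs $\{C,C'\}$, $\{A_1,B_2\}$, $\{A_2,B_1\}$. Every other wire runs below all of these chambers or below none. So
\[ h(C)+h(C')=h(A_1)+h(B_2)=h(A_2)+h(B_1), \]
and we obtain
\[ s_1=s'_3+\alpha,\qquad s_2-s_3=s'_3+\beta,\qquad s_1+s_3=s_2',\qquad s_2=s_1'+s_3'. \]
By \eqref{psi} and \eqref{key}, the third coordinate of $\Psi(x\pm s)$ is
\[ x_1\pm s'_3+\min(\pm\alpha,\ \delta\pm\beta)=x_1-\delta_-\pm s_3'=y_3\pm s'_3. \]
The second is $x_1+x_3\pm(s_1+s_3)=y_2\pm s'_2$. Finally, the first and third entries of the image in \eqref{psi} add up to $v$. So the first coordinate is $(x_2\pm s_2)-(y_3\pm s_3')=y_1\pm s_1'$.
\end{proof}

\subsection{Proof of the Dual Crossing Formula}

\begin{proof}[Proof of Theorem \ref{main}]
The existence of $\gamma^x$ and $\gamma_x$ is Lemma \ref{lattice}. The weight formula follows from Proposition \ref{facts}(1).

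Choose $\jj\in\W$ with $j_1=a$. In $\D_\jj(a)$ the vertex $1$ is the leftmost vertex of both wires $a$ and $a+1$. By Lemma \ref{acyclic} the only $a$-crossing is the one which turns back at this vertex. Both of its vectors equal $\mathbf u=(1,0,\dots,0)$, so
\[ M_\jj(y)=y_1,\qquad T_\jj^\pm(y)=y\pm\mathbf u\qquad\text{for all }y\in\Z^N. \]
Connect $\ii$ to $\jj$ by moves and let $\Psi\colon\Z^N\to\Z^N$ be the composition of the corresponding bijections. Then $\Psi\circ\str_\ii=\str_\jj$ by Proposition \ref{facts}(2), and the identities of Proposition \ref{move} hold for $\Psi$.

Let $b\in\B$, $x=\str_\ii(b)$ and $y=\str_\jj(b)$. Then
\[ \varepsilon_a(b)=y_1=M_\jj(y)=M_\ii(x). \]
If $f_ab\neq0$, the definition of string data gives
\[ \Psi(\str_\ii(f_ab))=\str_\jj(f_ab)=y+\mathbf u=T_\jj^+(\Psi(x))=\Psi(T_\ii^+(x)). \]
Hence $\str_\ii(f_ab)=x+s(\gamma^x)$. If $e_ab\ne0$, then $\str_\jj(e_ab)=y-\mathbf u$, and the same line with $T^-$ gives $\str_\ii(e_ab)=x-s(\gamma_x)$. The conditions under which $f_ab$ and $e_ab$ vanish are those recalled in Section \ref{sec:crystals}. Taking $\B=B(\lambda)$ and $\B=B(\infty)$ proves the statements for $\mathcal S_\ii^*(\lambda)$ and $\mathcal S_\ii$, respectively.
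\end{proof}

\end{document}
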